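\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}[2]{\lvert #1 : #2 \rvert}

\begin{document}

\title[Hausdorff spectra of right-angled Artin pro-$p$ groups]
{On the Hausdorff spectra of right-angled Artin pro-$p$ groups and pro-$p$ groups with few relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-abelian right-angled Artin pro-$p$ group has Hausdorff spectrum $[0,1]$ with respect to the Frattini series, the iterated $p$-power series and all other iterated verbal filtration series. Its normal Hausdorff spectrum has the form $\{0,1/t,\ldots,1\}$. For these series this solves a problem proposed by Garaialde Oca\~na, Garrido and Klopsch.

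The proof rests on a general criterion that does not require positive rank gradient. As a second application we obtain a dichotomy for infinite pro-$p$ completions of compact orientable $3$-manifold groups, for pro-$p$ Poincar\'e duality groups of dimension~$3$ and for pro-$p$ groups of positive deficiency. Such a group either is $p$-adic analytic or has Hausdorff spectrum $[0,1]$ with respect to the Frattini series.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. We study the sizes of closed subgroups in an infinite finitely generated pro-$p$ group~$G$, measured along the \emph{Frattini series}
\[
 \mathcal{F}\colon\quad \Phi_0(G)=G, \qquad \Phi_{n+1}(G)=\overline{\Phi_n(G)^p\,[\Phi_n(G),\Phi_n(G)]} \quad\text{for $n\in\N_0$,}
\]
and along its relatives. A \emph{filtration series} $\mathcal S\colon G=G_0\ge G_1\ge\ldots$ consists of open normal subgroups with trivial intersection. Following \cite{GaGaKl20}, we call $\mathcal S$ \emph{iterated verbal} if each $G_{n+1}$ is a closed verbal subgroup of~$G_n$. Besides~$\mathcal F$, the main example is the iterated $p$-power series~$\mathcal P^*$, given by $G_{n+1}=\overline{G_n^{\,p}}$.

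Every filtration series $\mathcal S$ gives a metric on~$G$. By work of Abercrombie~\cite{Ab94} and of Barnea and Shalev~\cite{BaSh97}, the resulting Hausdorff dimension of a closed subgroup $H$ is
\[
 \hdim_G^{\mathcal S}(H)=\varliminf_{n\to\infty}\frac{\log\ind{HG_n}{G_n}}{\log\ind{G}{G_n}}.
\]
The dimension is \emph{strong} if the sequence on the right converges. The \emph{Hausdorff spectrum} $\hspec^{\mathcal S}(G)$ is the set of dimensions of all closed subgroups. Restricting to normal subgroups gives the \emph{normal Hausdorff spectrum} $\hspec^{\mathcal S}_{\trianglelefteq}(G)$. We refer to \cite[Sec.~4]{Sh00} and \cite{KlThZu19} for background.

Garaialde Oca\~na, Garrido and Klopsch showed that $\hspec^{\mathcal F}(G)=[0,1]$ whenever $G$ is a direct product of groups of positive rank gradient. For non-soluble direct products of free and Demushkin pro-$p$ groups they reached the same conclusion for all iterated verbal filtration series; see \cite[Thms.~1.2 and~1.4]{GaGaKl20}. In the introduction to that paper they proposed to investigate the Hausdorff spectra of right-angled Artin pro-$p$ groups, of which direct products of free groups are the basic case. These are the groups with a pro-$p$ presentation
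\[
 G_\Gamma=\langle\, v\in\Gamma \mid [u,v]=1 \text{ for adjacent $u,v\in\Gamma$}\,\rangle,
\]
where $\Gamma$ is a finite simple graph.

The method of \cite{GaGaKl20} depends on the fact that, in each direct factor, the finitely generated subgroups of infinite index have dimension~$0$. This fails for right-angled Artin groups. Already for a path with four vertices, $G_\Gamma$ has rank gradient zero and contains a finitely generated subgroup of infinite index and dimension~$1$; see Example~\ref{exa:BB}. Our first theorem solves the problem for all graphs and all iterated verbal filtration series. For a complete graph on $s$ vertices we have $G_\Gamma\cong\Z_p^{\,s}$, and both spectra are clearly $\{0,1/s,\ldots,1\}$, so we leave this case aside.

\begin{theorem}\label{thm:raag}
Let $G=G_\Gamma$ be a non-abelian right-angled Artin pro-$p$ group, and let $\mathcal S$ be an iterated verbal filtration series of~$G$. Write $G=G_{\Gamma_1}\times\ldots\times G_{\Gamma_m}$, where $\Gamma_1,\ldots,\Gamma_m$ are the subgraphs of $\Gamma$ induced on the connected components of the complement graph. Let $t$ be the number of these factors that have positive Hausdorff dimension in~$G$. Then $t\ge1$ and the following hold.
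\begin{enumerate}
\item We have $\hspec^{\mathcal S}(G)=[0,1]$, and every value occurs as a strong Hausdorff dimension.
\item We have $\hspec^{\mathcal S}_{\trianglelefteq}(G)=\{0,1/t,2/t,\ldots,1\}$, and every closed normal subgroup has strong Hausdorff dimension.
\item If $t=1$, for instance if $m=1$, then every finitely generated closed subgroup has strong Hausdorff dimension $0$ or~$1$.
\end{enumerate}
\end{theorem}

Part (2) extends the description of the normal spectra of direct products of free pro-$p$ groups in \cite[Thm.~1.9]{GaGaKl20}. The $p$-power series, the Zassenhaus series and the lower $p$-series are in general not iterated verbal, and we make no assertion about them.

\medskip

Our second application concerns a question going back to \cite[Prob.~1]{BaSh97}: does a finite Hausdorff spectrum force a finitely generated pro-$p$ group to be $p$-adic analytic? For the Frattini series this is \cite[Prob.~1.4(3)]{KlThZu19}. The answer is positive for soluble groups~\cite{KlThZu19} and, by the result quoted above, for groups of positive rank gradient. We give a positive answer for groups whose open subgroups have few relations. As usual, $d(U)$ and $r(U)=\dim H^2(U,\F_p)$ denote the minimal numbers of generators and relations of a pro-$p$ group~$U$.

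\begin{theorem}\label{thm:relations}
Let $G$ be an infinite finitely presented pro-$p$ group. Suppose that there is a constant $c\ge1$ such that $r(\Phi_n(G))\le c\,d(\Phi_n(G))$ for all large~$n$.
\begin{enumerate}
\item The group $G$ is $p$-adic analytic if and only if $\hspec^{\mathcal F}(G)$ is finite.
\item If $c=1$ and $G$ is not $p$-adic analytic, then $\hspec^{\mathcal F}(G)=[0,1]$, and every closed subgroup that is normal or finitely generated has strong Hausdorff dimension $0$ or~$1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classes}
Let $G$ be an infinite pro-$p$ group of one of the following kinds:
\begin{enumerate}
\item[(a)] a group with a finite pro-$p$ presentation that has more generators than relations;
\item[(b)] a Poincar\'e duality group of dimension~$3$;
\item[(c)] the pro-$p$ completion of the fundamental group of a compact orientable $3$-manifold.
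\end{enumerate}
Then either $G$ is $p$-adic analytic or $\hspec^{\mathcal F}(G)=[0,1]$.
\end{corollary}

Class (a) contains all one-relator pro-$p$ groups on at least two generators. For odd~$p$ it also contains the Galois group of the maximal $p$-extension of a number field unramified outside a finite set of places that includes those above~$p$; see \cite[Ch.~X]{NSW08}.

\medskip

Both theorems come from one criterion. In the case of the Frattini series it reads as follows.

\begin{theorem}\label{thm:frattini}
Let $G$ be an infinite finitely generated pro-$p$ group, and put
\[
 \beta=\varliminf_{n\to\infty}\frac{\log d(\Phi_n(G))}{\log\ind{G}{\Phi_n(G)}}.
\]
Then $[0,\beta)\subseteq\hspec^{\mathcal F}(G)$. No finitely generated closed subgroup has its dimension in $(0,\beta)$, and no closed normal subgroup has its dimension in $(1-\beta,1)$.
\end{theorem}

Positive rank gradient means that $d(\Phi_n(G))$ grows linearly in the index. Theorem~\ref{thm:frattini} shows that growth like any positive power of the index already gives an interval in the spectrum.

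\medskip

\noindent\textit{Notation.} Logarithms are to base~$p$, and $\N_0=\{0,1,2,\ldots\}$. Subgroups of pro-$p$ groups are closed, homomorphisms are continuous, and generation is meant topologically. We write $F_k$ for the free pro-$p$ group of rank~$k$. The symbol $o(\cdot)$ refers to $n\to\infty$. We often use Schreier's bound $d(Y)\le d(X)\ind{X}{Y}$ for an open subgroup $Y$ of a pro-$p$ group~$X$.

\medskip

\noindent\textit{Organisation.} Section~\ref{sec:criterion} contains the criterion for iterated verbal filtration series, which includes Theorem~\ref{thm:frattini}. Right-angled Artin groups and Theorem~\ref{thm:raag} are the subject of Section~\ref{sec:raag}. In Section~\ref{sec:relations} we derive Theorem~\ref{thm:relations} and Corollary~\ref{cor:classes}.

\section{Iterated verbal filtration series}\label{sec:criterion}

In this section we prove a general form of Theorem~\ref{thm:frattini}. The underlying observation is that a subgroup with few generators and of relative size below $\beta$ at one level is negligible at the next level.

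For a set $V$ of words and a pro-$p$ group~$X$, let $V(X)$ be the closed subgroup generated by all values of these words in~$X$. This operation preserves inclusions and commutes with epimorphisms and finite direct products. Throughout Sections~\ref{sec:criterion} and~\ref{sec:raag} we fix sets of words $V_n$, $n\in\N_0$, such that
\begin{equation}\label{equ:standing}
 V_n(\Z_p)=p^{e_n}\Z_p \qquad\text{for some integer $e_n\ge1$.}
\end{equation}
The choices $V_n=\{x^p,[x,y]\}$ and $V_n=\{x^p\}$ lead to $\mathcal F$ and~$\mathcal P^*$.

Let $X$ be a finitely generated pro-$p$ group. Applying \eqref{equ:standing} to the procyclic subgroups of $X$ and to its quotients of order~$p$, we obtain $X^{p^{e_n}}\subseteq V_n(X)\subseteq\Phi(X)$. Hence $V_n(X)$ is open, by Zelmanov's solution of the restricted Burnside problem \cite{Ze90,Ze91}, and
\[
 X_{(0)}=X,\qquad X_{(n+1)}=V_n(X_{(n)})
\]
defines a filtration series of~$X$. We put
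\[
 \ell_n(X)=\log\ind{X}{X_{(n)}} \qquad\text{and}\qquad f_n(k)=\log\ind{F_k}{V_n(F_k)}\quad\text{for $k\in\N_0$.}
\]
If $d(Y)\le k$, then $\log\ind{Y}{V_n(Y)}\le f_n(k)$.

As in \cite[Sec.~3]{GaGaKl20}, we compare verbal quotients by mapping onto direct products. Since $F_{k+l}$ maps onto $F_k\times F_l$, we have $f_n(k+l)\ge f_n(k)+f_n(l)$. Moreover $f_n(1)=e_n\ge1$. Thus $f_n$ is strictly increasing, and $f_n(l)\ge\lfloor l/k\rfloor f_n(k)$ for $1\le k\le l$. It follows that
\begin{equation}\label{equ:superadd}
 k\le f_n(k)\le\frac{2k}{l}\,f_n(l)\qquad\text{for $1\le k\le l$.}
\end{equation}
We need no further information about the numbers $f_n(k)$.

For the rest of the section, $G$ is an infinite finitely generated pro-$p$ group. We write $G_n=G_{(n)}$ and $\ell_n=\ell_n(G)$, and Hausdorff dimensions refer to this series.

\begin{definition}
Let $\rho_n(G)$ be the largest $k\in\N_0$ such that $f_n(k)\le\ell_{n+1}-\ell_n$, and set
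\[
 \beta(G)=\varliminf_{n\to\infty}\frac{\log(1+\rho_n(G))}{\ell_n}.
\]
\end{definition}

From $\rho_n(G)\le d(G_n)\le d(G)p^{\ell_n}$ we see that $0\le\beta(G)\le1$.

\begin{lemma}\label{lem:step}
Let $0<\gamma<\beta(G)$. There is a sequence $\varepsilon_n\to0$ with the following property. If $Y$ is an open subgroup of a pro-$p$ group $X$ such that $\log\ind{X}{Y}\le\ell_n$ and $d(Y)\le p^{\gamma\ell_n}$, then
\[
 \log\ind{X}{V_n(Y)}\le\varepsilon_n\,\ell_{n+1}.
\]
\end{lemma}

\begin{proof}
The inequality holds with $\varepsilon_n=\big(\ell_n+f_n(\lfloor p^{\gamma\ell_n}\rfloor)\big)/\ell_{n+1}$. Choose $\gamma'$ with $\gamma<\gamma'<\beta(G)$. For large $n$ we have
\[
 \ell_{n+1}\ge f_n(\rho_n(G))\ge\rho_n(G)\ge p^{\gamma'\ell_n}.
\]
Together with \eqref{equ:superadd} this gives $\varepsilon_n\le\ell_n\,p^{-\gamma'\ell_n}+2p^{(\gamma-\gamma')\ell_n}$, and the right-hand side tends to~$0$.
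\end{proof}

Iterating the lemma produces a gap in the possible growth rates.

\begin{proposition}\label{pro:gap}
Let $X$ be a finitely generated pro-$p$ group with open subgroups $X=X_0\ge X_1\ge\ldots$ such that $V_n(X_n)\subseteq X_{n+1}$ for all~$n$. If
\[
 \varliminf_{n\to\infty}\frac{\log\ind{X}{X_n}}{\ell_n}<\beta(G),
\]
then $\log\ind{X}{X_n}=o(\ell_n)$.
\end{proposition}

\begin{proof}
Choose $\alpha<\gamma<\beta(G)$ with $\alpha$ strictly larger than the lower limit, and take $\varepsilon_n$ from Lemma~\ref{lem:step}. There is $n_0$ such that $\log\ind{X}{X_{n_0}}\le\alpha\ell_{n_0}$ and
\[
 d(X)\,p^{\alpha\ell_n}\le p^{\gamma\ell_n},\qquad\varepsilon_n\le\alpha\qquad\text{for all $n\ge n_0$.}
\]
Suppose that $n\ge n_0$ and $\log\ind{X}{X_n}\le\alpha\ell_n$. Then $d(X_n)\le p^{\gamma\ell_n}$ by Schreier's bound, and the lemma yields
\[
 \log\ind{X}{X_{n+1}}\le\varepsilon_n\ell_{n+1}\le\alpha\ell_{n+1}.
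\]
By induction these inequalities hold for all $n\ge n_0$.
\end{proof}

Next we build subgroups of prescribed dimension. The construction is a relative of the one behind \cite[Thm.~5.4]{KlThZu19}. That result assumes a bound on the dimensions of all finitely generated subgroups of an ambient subgroup. Here we only need to control one further level at each step.

\begin{proposition}\label{pro:construct}
Let $0<\alpha<\beta(G)$. Then $G$ has a subgroup $H$ such that $\log\ind{HG_n}{G_n}=\lfloor\alpha\ell_n\rfloor$ for all large~$n$.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $\alpha<\gamma<\beta(G)$ and take $\varepsilon_n$ from Lemma~\ref{lem:step}. Fix $n_0$ such that $\ell_n\,p^{\alpha\ell_n}\le p^{\gamma\ell_n}$ and $\varepsilon_n\le\alpha$ for all $n\ge n_0$. We construct subgroups $H_n\ge G_n$, for $n\ge n_0$, with
\begin{equation}\label{equ:Hn}
 \log\ind{H_n}{G_n}=\lfloor\alpha\ell_n\rfloor\qquad\text{and}\qquad H_{n+1}G_n=H_n.
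\end{equation}
For $H_{n_0}$ we take any subgroup containing $G_{n_0}$ with the required index.

Suppose that $H_n$ has been found. Lifting generators of $H_n/G_n$, we obtain a subgroup $K$ with $KG_n=H_n$ and $d(K)\le\ell_n$. The subgroup $Y=K\cap G_n$ has index at most $p^{\alpha\ell_n}$ in~$K$, so $d(Y)\le p^{\gamma\ell_n}$. Since $V_n(Y)\subseteq K\cap G_{n+1}$, Lemma~\ref{lem:step} shows that the integer $\log\ind{KG_{n+1}}{G_{n+1}}$ is at most $\alpha\ell_{n+1}$. Consequently
\[
 \log\ind{KG_{n+1}}{G_{n+1}}\le\lfloor\alpha\ell_{n+1}\rfloor\le\lfloor\alpha\ell_n\rfloor+\ell_{n+1}-\ell_n=\log\ind{H_n}{G_{n+1}}.
\]
Between two nested subgroups of a finite $p$-group there are subgroups of every intermediate $p$-power order. Hence there is $H_{n+1}$ with $KG_{n+1}\le H_{n+1}\le H_n$ and $\log\ind{H_{n+1}}{G_{n+1}}=\lfloor\alpha\ell_{n+1}\rfloor$. As it contains~$K$, it satisfies $H_{n+1}G_n=H_n$.

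Put $H=\bigcap_{n\ge n_0}H_n$. By \eqref{equ:Hn} we have $H_jG_n=H_n$ for all $j\ge n\ge n_0$. Compactness then gives $HG_n=H_n$.
\end{proof}

\begin{theorem}\label{thm:criterion}
In the set-up above, let $\beta=\beta(G)$.
\begin{enumerate}
\item Every $\alpha\in[0,\beta)$ is the strong Hausdorff dimension of a subgroup of~$G$.
\item A finitely generated subgroup of dimension less than $\beta$ has strong dimension~$0$.
\item A normal subgroup $N$ with $\varlimsup_{n\to\infty}\log\ind{NG_n}{G_n}/\ell_n>1-\beta$ has strong dimension~$1$.
\end{enumerate}
In particular, if $\beta=1$, then every $\alpha\in[0,1]$ is a strong Hausdorff dimension, and every subgroup that is finitely generated or normal has strong dimension $0$ or~$1$.
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{pro:construct}, the trivial subgroup accounting for $\alpha=0$. For (2), apply Proposition~\ref{pro:gap} to the given subgroup $X$ and $X_n=X\cap G_n$. For (3), apply it to $X=G/N$ and $X_n=G_nN/N$, noting that $\log\ind{X}{X_n}=\ell_n-\log\ind{NG_n}{G_n}$.

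Now let $\beta=1$. The value $1$ is attained by~$G$, and dimension $1$ is always strong. A normal subgroup not covered by (3) has upper limit~$0$ and hence strong dimension~$0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frattini}]
For the Frattini series we have $f_n(k)=k$ and hence $\rho_n(G)=d(\Phi_n(G))$. Thus $\beta=\beta(G)$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

To deal with normal subgroups of direct products we need one more fact.

\begin{lemma}\label{lem:commutator}
Suppose that $\beta(G)=1$, and let $P\trianglelefteq G$. Then $P$ and $[P,G]$ have the same strong Hausdorff dimension.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:criterion} we may assume that $P$ has dimension~$1$. Put $X=G/[P,G]$, and let $Z$ be the image of $P$ in~$X$. Then $\log\ind{X}{X_{(n)}Z}=\log\ind{G}{G_nP}=o(\ell_n)$.

As $Z$ is central, $X_{(n)}$ and $X_{(n)}Z$ have the same derived subgroup. So the abelianisation of the first group embeds into that of the second. For large $n$ this gives
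\[
 d(X_{(n)})\le d(X_{(n)}Z)\le d(G)\ind{X}{X_{(n)}Z}\le p^{\ell_n/2}.
\]
Since $\ell_n(X)\le\ell_n$, Lemma~\ref{lem:step} yields $\ell_{n+1}(X)=o(\ell_{n+1})$. This says that $[P,G]$ has strong dimension~$1$.
\end{proof}

\section{Right-angled Artin pro-\texorpdfstring{$p$}{p} groups}\label{sec:raag}

In this section we prove Theorem~\ref{thm:raag}. The main task is to show that $\beta(G_\Gamma)=1$ when $\Gamma$ has at least two vertices and is \emph{irreducible}. By this we mean that $\Gamma$ is non-empty and its complement graph is connected.

We identify a set of vertices with the subgraph that it induces, and we abbreviate $\ell_n(\Lambda)=\ell_n(G_\Lambda)$. For $\Lambda\subseteq\Gamma$, sending the vertices outside $\Lambda$ to $1$ defines a retraction $G_\Gamma\to G_\Lambda$. Thus we may regard $G_\Lambda$ as a subgroup of~$G_\Gamma$, and
\begin{equation}\label{equ:retract}
 G_\Lambda\cap(G_\Gamma)_{(n)}=(G_\Lambda)_{(n)}.
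\end{equation}
If $\Lambda\subsetneq\Gamma$, then $\ell_n(\Lambda)<\ell_n(\Gamma)$ for $n\ge1$, because no vertex lies in $\Phi(G_\Gamma)$. If $\Lambda_1,\ldots,\Lambda_m$ are the vertex sets of the components of the complement graph of~$\Lambda$, then $G_\Lambda=\prod_iG_{\Lambda_i}$ and therefore
\begin{equation}\label{equ:additive}
 \ell_n(\Lambda)=\ell_n(\Lambda_1)+\ldots+\ell_n(\Lambda_m).
\end{equation}

The next two lemmas describe the effect of adding one vertex.

\begin{lemma}\label{lem:free-quotient}
Let $\Gamma=\Lambda\sqcup\{v\}$, let $\Delta\subseteq\Lambda$ be the set of neighbours of~$v$, and suppose that $\Delta\ne\Lambda$. Put
\[
 \delta_n=\ell_n(\Gamma)-\ell_n(\Lambda)\qquad\text{and}\qquad R_n=p^{\ell_n(\Gamma)-\ell_n(\Delta)}-p^{\delta_n}+1.
\]
Then, for $n\ge1$,
\[
 \rho_n(G_\Gamma)\ge R_n\ge\tfrac12\,p^{\ell_n(\Gamma)-\ell_n(\Delta)}\qquad\text{and}\qquad\delta_{n+1}\ge\delta_n+f_n(R_n).
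\]
\end{lemma}

\begin{proof}
The lower bound for $R_n$ follows from $\ell_n(\Delta)<\ell_n(\Lambda)$.

The group $G_\Gamma$ is the pro-$p$ completion of the discrete right-angled Artin group~$A_\Gamma$. The latter is an HNN extension of~$A_\Lambda$, whose stable letter $v$ centralises~$A_\Delta$. Its Bass--Serre tree $T$ has vertex set $A_\Gamma/A_\Lambda$ and edge set $A_\Gamma/A_\Delta$.

Let $U=(G_\Gamma)_{(n)}$, and let $B$ be the preimage of $U$ in~$A_\Gamma$. Then $B$ is normal of $p$-power index, and $U$ is its pro-$p$ completion. By \eqref{equ:retract}, the images of $A_\Lambda$ and $A_\Delta$ in $A_\Gamma/B$ have orders $p^{\ell_n(\Lambda)}$ and $p^{\ell_n(\Delta)}$. Hence the connected graph $B\backslash T$ has $p^{\delta_n}$ vertices and $p^{\ell_n(\Gamma)-\ell_n(\Delta)}$ edges, and its fundamental group is free of rank~$R_n$. This free group is the quotient of $B$ by the subgroup generated by the vertex stabilisers; see \cite[Ch.~I, \S5.4]{Se80}. Passing to completions, we obtain an epimorphism $\psi\colon U\to F_{R_n}$. It is trivial on the closure of the image of $B\cap A_\Lambda$, that is, on $U\cap G_\Lambda=(G_\Lambda)_{(n)}$.

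The retraction onto $G_\Lambda$ maps $U$ onto $(G_\Lambda)_{(n)}$ and is the identity on this subgroup. Combining it with $\psi$, we get a homomorphism $U\to(G_\Lambda)_{(n)}\times F_{R_n}$ whose image contains the first factor and projects onto the second. So this homomorphism is surjective, and applying $V_n$ gives
\[
 \ell_{n+1}(\Gamma)-\ell_n(\Gamma)\ge\ell_{n+1}(\Lambda)-\ell_n(\Lambda)+f_n(R_n).
\]
Both remaining inequalities follow.
\end{proof}

\begin{lemma}\label{lem:bootstrap}
In the situation of Lemma~\ref{lem:free-quotient}, suppose that $\ell_n(\Delta)=o(\ell_n(\Lambda))$. Then $\ell_n(\Lambda)=o(\ell_n(\Gamma))$.
\end{lemma}

\begin{proof}
We first show that, for $\Sigma\subseteq\Lambda$,
\begin{equation}\label{equ:implication}
 p^{\ell_n(\Sigma)}=o(R_n)\qquad\text{implies}\qquad\ell_n(\Sigma)=o(\delta_n).
\end{equation}
Put $k_n=\lvert\Lambda\rvert\,p^{\ell_n(\Sigma)}$, so that $k_n=o(R_n)$. The group $(G_\Sigma)_{(n)}$ is generated by $k_n$ elements, and $\ell_n(\Sigma)\le k_n\le f_n(k_n)$. For large~$n$, we deduce from \eqref{equ:superadd} and Lemma~\ref{lem:free-quotient} that
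\[
 \ell_{n+1}(\Sigma)\le\ell_n(\Sigma)+f_n(k_n)\le2f_n(k_n)\le\frac{4k_n}{R_n}\,f_n(R_n)\le\frac{4k_n}{R_n}\,\delta_{n+1}.
\]
This proves \eqref{equ:implication}, which we now use twice.

We have $R_n\ge\frac12p^{\ell_n(\Lambda)-\ell_n(\Delta)}$. As $\Lambda$ is non-empty, the hypothesis implies that $\ell_n(\Lambda)-2\ell_n(\Delta)\to\infty$. Thus \eqref{equ:implication} applies to $\Sigma=\Delta$ and gives $\ell_n(\Delta)=o(\delta_n)$. By Lemma~\ref{lem:free-quotient} we also have $\delta_n\to\infty$, and so
\[
 R_n\,p^{-\ell_n(\Lambda)}\ge\tfrac12\,p^{\delta_n-\ell_n(\Delta)}\to\infty.
\]
Hence \eqref{equ:implication} applies to $\Sigma=\Lambda$ as well. It gives $\ell_n(\Lambda)=o(\delta_n)$, and $\delta_n\le\ell_n(\Gamma)$.
\end{proof}

\begin{proposition}\label{pro:irreducible}
Let $\Gamma$ be irreducible. Then $\ell_n(\Lambda)=o(\ell_n(\Gamma))$ for every $\Lambda\subsetneq\Gamma$. If $\Gamma$ has at least two vertices, then $\beta(G_\Gamma)=1$.
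\end{proposition}

\begin{proof}
We prove the first assertion by induction on $\lvert\Gamma\rvert$. It is trivial for $\Lambda=\varnothing$, which covers the case $\lvert\Gamma\rvert=1$. By \eqref{equ:additive} we may assume that $\Lambda$ is irreducible. The complement graph of $\Gamma$ is connected, so some $v\in\Gamma\smallsetminus\Lambda$ is not adjacent to all vertices of~$\Lambda$. Let $\Delta\subsetneq\Lambda$ be the set of neighbours of $v$ in~$\Lambda$. The induction hypothesis for $\Lambda$ gives $\ell_n(\Delta)=o(\ell_n(\Lambda))$. Lemma~\ref{lem:bootstrap} then gives $\ell_n(\Lambda)=o(\ell_n(\Lambda\cup\{v\}))$, and $\ell_n(\Lambda\cup\{v\})\le\ell_n(\Gamma)$.

Now suppose that $\lvert\Gamma\rvert\ge2$. Let $v$ be any vertex, and let $\Delta$ be the set of its neighbours in~$\Gamma$. Irreducibility implies $\Delta\ne\Gamma\smallsetminus\{v\}$. By Lemma~\ref{lem:free-quotient} and the first assertion,
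\[
 \log\rho_n(G_\Gamma)\ge\ell_n(\Gamma)-\ell_n(\Delta)-1=(1-o(1))\,\ell_n(\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raag}]
Write $\mathcal S\colon G_n$, $n\in\N_0$, with $G_{n+1}=V_n(G_n)$. We first arrange that \eqref{equ:standing} holds. Every open subgroup of $G$ maps onto~$\Z_p$, so each $V_n(\Z_p)$ is open in~$\Z_p$. If $V_n(\Z_p)=\Z_p$, then $V_n(X)=X$ for every pro-$p$ group~$X$, and $G_{n+1}=G_n$. Deleting repeated terms affects neither Hausdorff dimensions nor whether they are strong. Thus we may assume \eqref{equ:standing}.

The graphs $\Gamma_1,\ldots,\Gamma_m$ are irreducible, and at least one of them has two or more vertices. Put $E_i=G_{\Gamma_i}$. We compare the growth of these factors. Suppose that $\lvert\Gamma_i\rvert\ge2$, so that $\beta(E_i)=1$. Apply Proposition~\ref{pro:gap} with $E_i$ as the ambient group, $X=E_j$ and $X_n=(E_j)_{(n)}$. It shows that $\ell_n(\Gamma_j)/\ell_n(\Gamma_i)$ either tends to~$0$ or has lower limit at least~$1$. If $\lvert\Gamma_j\rvert\ge2$, we may also exchange $i$ and~$j$, and so this ratio tends to $0$, $1$ or~$\infty$. If $\lvert\Gamma_j\rvert=1$, it tends to~$0$, by Proposition~\ref{pro:irreducible} applied to a single vertex of~$\Gamma_i$.

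In view of \eqref{equ:additive}, after renumbering there is $t\ge1$ such that $\beta(E_i)=1$ for $i\le t$ and
\[
 \lim_{n\to\infty}\frac{\ell_n(\Gamma_i)}{\ell_n(\Gamma)}=
 \begin{cases}1/t&\text{if $i\le t$,}\\0&\text{if $i>t$.}\end{cases}
\]
This $t$ is the number in the statement of the theorem. Since $G_n=\prod_i(E_i)_{(n)}$, we obtain the following rule. If $H_i\le E_i$ for all~$i$, and $H_i$ has strong dimension $\alpha_i$ in $E_i$ for $i\le t$, then $\prod_iH_i$ has strong dimension
\begin{equation}\label{equ:product}
 \hdim_G^{\mathcal S}(H_1\times\ldots\times H_m)=(\alpha_1+\ldots+\alpha_t)/t.
\end{equation}

\smallskip

\noindent(1) Given $\alpha\in[0,1]$, Theorem~\ref{thm:criterion} allows us to take $\alpha_1=\ldots=\alpha_t=\alpha$ in~\eqref{equ:product}.

\smallskip

\noindent(2) Let $N\trianglelefteq G$, and let $P_i\trianglelefteq E_i$ be its projection to the $i$th factor. As $[P_i,E_i]=[N,E_i]$, we have
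\[
 \prod\nolimits_i[P_i,E_i]\le N\le\prod\nolimits_iP_i.
\]
For $i\le t$, the groups $P_i$ and $[P_i,E_i]$ have the same strong dimension $\alpha_i\in\{0,1\}$ in~$E_i$, by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:commutator}. By \eqref{equ:product}, the group $N$ has strong dimension $j/t$, where $j=\alpha_1+\ldots+\alpha_t$. Each $j\in\{0,\ldots,t\}$ arises from $N=E_1\times\ldots\times E_j$.

\smallskip

\noindent(3) Let $t=1$, let $H\le G$ be finitely generated, and let $P$ be its projection to~$E_1$. Then $\log\ind{HG_n}{G_n}$ differs from $\log\ind{P(E_1)_{(n)}}{(E_1)_{(n)}}$ by at most $\sum_{i>1}\ell_n(\Gamma_i)=o(\ell_n(\Gamma))$. The claim follows from Theorem~\ref{thm:criterion}, applied to $P\le E_1$.
\end{proof}

\begin{example}\label{exa:BB}
Let $\Gamma$ be connected and irreducible with at least two vertices, such as a path with four vertices. Let $N$ be the kernel of the epimorphism $G_\Gamma\to\Z_p$ that sends every vertex to the generator $1\in\Z_p$. The corresponding kernel in $A_\Gamma$ is finitely generated, because $\Gamma$ is connected~\cite{BeBr97}, and its image is dense in~$N$. Thus $N$ is an infinite finitely generated normal subgroup of infinite index. By \cite[Thm.~1.1]{GaGaKl20}, the group $G_\Gamma$ has rank gradient zero. Proposition~\ref{pro:irreducible} gives $\ell_n(G_\Gamma/N)=\ell_n(\Z_p)=o(\ell_n(\Gamma))$. Hence $N$ has Hausdorff dimension $1$ with respect to every iterated verbal filtration series.
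\end{example}

\section{Pro-\texorpdfstring{$p$}{p} groups with few relations}\label{sec:relations}

We now return to the Frattini series and prove Theorem~\ref{thm:relations} and Corollary~\ref{cor:classes}.

We need a lower bound for the number of generators of a Frattini subgroup. Such bounds were found by Lackenaby \cite[Thms.~1.6--1.8]{La09} for discrete groups. Under hypotheses like ours he obtained polynomial growth of mod-$p$ homology, and almost linear growth for $p=2$. The following variant is an inequality of Golod--Shafarevich type; compare also the Schreier formulae for weighted deficiency in~\cite{ErJa13}. We include the short proof.

\begin{lemma}\label{lem:GS}
Let $U$ be a non-trivial finitely presented pro-$p$ group, and put $d=d(U)$ and $r=r(U)$. Then, for $0<\tau<1$,
\[
 d(\Phi(U))-1\ge(d\tau-1-r\tau^2)\,(1+\tau+\ldots+\tau^{p-1})^d.
\]
\end{lemma}

\begin{proof}
Let $\Omega=\F_p[U/\Phi(U)]$, with augmentation ideal~$I$. A minimal presentation of $U$ gives the first terms of a free resolution of $\F_p$ over $\F_p[\![U]\!]$. Taking $\Phi(U)$-coinvariants, we get a complex of $\Omega$-modules
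\[
 \Omega^{\oplus r}\xrightarrow{\ \partial_2\ }\Omega^{\oplus d}\xrightarrow{\ \partial_1\ }\Omega.
\]
Here $\partial_1$ has image~$I$, and the image of $\partial_2$ lies in $I^{\oplus d}$ by minimality. The homology in the middle is $H_1(\Phi(U),\F_p)$, of dimension $h=d(\Phi(U))$.

Put $s_j=\dim\Omega/I^j$, where $I^j=\Omega$ for $j\le0$. For each $j\ge0$ there is an induced complex
\[
 (\Omega/I^{j-1})^{\oplus r}\longrightarrow(\Omega/I^j)^{\oplus d}\longrightarrow\Omega/I^{j+1},
\]
whose second map has image $I/I^{j+1}$. Since $\partial_1$ maps $(I^j)^{\oplus d}$ onto $I^{j+1}$, every cycle in the middle term lifts to an element of $\ker\partial_1$. The middle homology is therefore a quotient of $H_1(\Phi(U),\F_p)$, and counting dimensions gives
\[
 h-1\ge ds_j-s_{j+1}-rs_{j-1}\qquad\text{for $j\ge0$.}
\]
Multiply this by $(1-\tau)\tau^j$ and sum over~$j$. The claim follows, because $\Omega\cong\F_p[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$ and hence
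\[
 (1-\tau)\sum_{j\ge0}s_{j+1}\tau^j=\sum_{j\ge0}\dim(I^j/I^{j+1})\,\tau^j=(1+\tau+\ldots+\tau^{p-1})^d.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:beta}
Let $G$ and $c$ be as in Theorem~\ref{thm:relations}, and suppose that $G$ is not $p$-adic analytic. Then, for the Frattini series,
\[
 \beta(G)\ge\log\big(1+c^{-1}+\ldots+c^{-(p-1)}\big)>0.
\]
In particular, $\beta(G)=1$ if $c=1$.
\end{proposition}

\begin{proof}
Write $d_n=d(\Phi_n(G))$ and $r_n=r(\Phi_n(G))$. We claim that $d_n\to\infty$. By \cite[Prop.~3.9]{DDMS99}, for each $k$ there is an open subgroup $W$ of $G$ such that every open normal subgroup of $G$ that lies in $W$ and is generated by $k$ elements is powerful. If $d_n\le k$ for infinitely many~$n$, then some $\Phi_n(G)$ is powerful. But then $G$ is $p$-adic analytic by \cite[Thm.~8.1]{DDMS99}, contrary to our assumption.

Fix $\tau$ with $0<\tau<1/c$, and put $w=1+\tau+\ldots+\tau^{p-1}>1$. For large~$n$,
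\[
 d_n\tau-1-r_n\tau^2\ge d_n\tau(1-c\tau)-1\ge1,
\]
so Lemma~\ref{lem:GS} gives $d_{n+1}\ge w^{d_n}$. In particular $d_{n+1}/d_n\to\infty$, and hence
\[
 \ell_{n+1}(G)=d_0+\ldots+d_n=(1+o(1))\,d_n.
\]
It follows that $\beta(G)=\varliminf\,(\log d_{n+1})/\ell_{n+1}(G)\ge\log w$. Now let $\tau$ tend to~$1/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
If $G$ is $p$-adic analytic, then every subgroup $H$ satisfies $\hdim_G^{\mathcal F}(H)=\dim(H)/\dim(G)$, by \cite[Thm.~1.1]{BaSh97} and \cite[Prop.~1.5]{KlThZu19}. So the spectrum is finite. Otherwise $\beta(G)>0$ by Proposition~\ref{pro:beta}, and the spectrum contains the interval $[0,\beta(G))$ by Theorem~\ref{thm:criterion}. If in addition $c=1$, then $\beta(G)=1$, and (2) is the last assertion of Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In each case $G$ is finitely presented. By Theorem~\ref{thm:relations} it suffices to check that $r(U)\le d(U)$ for every open normal subgroup $U$ of~$G$. Recall that a pro-$p$ presentation of $U$ with $a$ generators and $b$ relations gives $r(U)-d(U)\le b-a$.

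In case (a), suppose that $G$ has a presentation with $a$ generators and at most $a-1$ relations. The Reidemeister--Schreier process gives a presentation of $U$ with $\ind{G}{U}(a-1)+1$ generators and at most $\ind{G}{U}(a-1)$ relations.

In case (b), $U$ is again a Poincar\'e duality group of dimension~$3$. Thus $H^1(U,\F_p)$ and $H^2(U,\F_p)$ are dual to each other, and $r(U)=d(U)$.

In case (c), $U$ is the pro-$p$ completion of $\pi_1(M)$ for a finite cover $M$ of the given manifold. Capping off the spherical boundary components of $M$ does not change $\pi_1(M)$, so we may assume that there are none. If $M$ is closed, a Heegaard splitting gives a presentation with equally many generators and relations. Otherwise $M$ is homotopy equivalent to a finite $2$-complex of Euler characteristic $\chi(\partial M)/2\le0$, and $\pi_1(M)$ has a presentation with more generators than relations. In both cases the same presentation defines $U$ as a pro-$p$ group.
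\end{proof}

\end{document}
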